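\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}

\title[Membership in one-relator Lie algebras]{The membership problem for one-relator Lie algebras is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B01, 17B35, 03D35}

\begin{document}

\begin{abstract}
Shirshov proved in 1962 that one-relator Lie algebras have decidable word problem. We show that their subalgebra membership problem, also called the occurrence problem, is undecidable. Over every field this happens in a two-generator Lie algebra whose relator is a single Lie monomial of degree $13$. In the same algebra one cannot decide whether a finite subset is a generating set. Both statements also hold for a free-by-cyclic Lie algebra. Finally, we prove that membership in finitely generated right ideals of the enveloping algebra of a right angled Artin Lie algebra is decidable exactly when the defining graph is chordal.
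\end{abstract}

\maketitle

\section{Introduction}

Decision problems have guided the combinatorial theory of Lie algebras from its beginning. Shirshov \cite{Shirshov} solved the word problem for Lie algebras with one defining relation, and Bokut \cite{Bokut} showed that it is unsolvable for finitely presented Lie algebras in general. The \emph{membership problem}, or \emph{occurrence problem}, asks whether a given element lies in the subalgebra generated by a given finite set. It is decidable in free Lie algebras (see \cite{BokutKukin}), while Umirbaev \cite{Umirbaev} showed that it can be undecidable in free solvable Lie algebras. For one-relator Lie algebras the question has, as far as we know, remained open.

In this paper we answer it in the negative over an arbitrary field $k$. We do the same for the \emph{generation problem}, which asks whether a given finite set generates the whole algebra. Define elements of the free Lie algebra on $x_0,x_1$ by
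$$f_0=x_0,\qquad f_1=x_1,\qquad f_{n+1}=[f_n,f_{n-1}].$$
They are Lie monomials of degrees $1,1,2,3,5,8,13,\ldots$. Long brackets are left normed, and $\N_0=\{0,1,2,\ldots\}$. We fix once and for all a recursively enumerable, non-recursive set $\cS\subseteq\N_0$ with $0\in\cS$.

\begin{theorema}
Let $L=\langle x_0,x_1\mid f_6\rangle$ over any field, and for $i\in\N_0$ put
$$w_i=[f_0,\underbrace{f_3,\ldots,f_3}_{2^i-1},f_1,f_5,f_5].$$
There is a finitely generated subalgebra $H\leq L$ such that the following are equivalent:
\begin{itemize}
\item[1)] $i\in\cS$;
\item[2)] $w_i\in H$;
\item[3)] $H$ and $w_i-x_0$ generate $L$.
\end{itemize}
Thus membership in $H$ and the generation problem for $L$ are undecidable.
\end{theorema}

The algebra $L$ is well behaved in other respects. It is positively graded, hence residually nilpotent, and its universal enveloping algebra $U(L)$ is coherent. With three generators a relator of degree $8$ suffices, and the theorem also holds for Lie rings (Corollary \ref{variants}).

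The proof, in Section \ref{onerelator}, writes $L$ as an iterated HNN extension with one-dimensional associated subalgebras. We construct a module that carries out a computation over one of the intermediate algebras. The Mayer--Vietoris sequence of Kochloukova and Mart\'inez-P\'erez \cite{KM} shows that this module is finitely presented. The last two stable letters then turn a question about the computation into one about a right ideal, and that into one about a subalgebra.

The same tools apply to derivations of free Lie algebras.

\begin{theoremb}
Let $F$ be the free Lie algebra of rank $5$ over any field. There is a derivation $D$ of $F$, sending the free generators to homogeneous elements of degree $2$, such that $F\rtimes_D k$ has undecidable generation problem and has a finitely generated subalgebra with undecidable membership problem.
\end{theoremb}

For a finite simple graph $\Gamma$, the right angled Artin Lie algebra $L_\Gamma$ is generated by the vertices, subject to the relations $[u,v]=0$ for adjacent $u,v$. So $U(L_\Gamma)$ is the algebra of partially commutative polynomials. The graph is \emph{chordal} if none of its induced subgraphs is a cycle of length at least $4$.

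\begin{theoremc}
Over a computable field the following are equivalent:
\begin{itemize}
\item[1)] $\Gamma$ is chordal;
\item[2)] membership in finitely generated right ideals of $U(L_\Gamma)$ is decidable;
\item[3)] the free product $L_\Gamma*kx$ has decidable membership problem.
\end{itemize}
\end{theoremc}

The closest earlier work concerns groups. Kapovich, Weidmann and Myasnikov \cite{KWM} solved the membership problem in right angled Artin groups of chordal graphs, and our algorithm for Theorem C is a linear version of their folding process. Gray \cite{Gray} found a one-relator group with undecidable submonoid membership. Recently Kazachkov \cite{Kazachkov} proved that subgroup membership is undecidable in the right angled Artin group of the pentagon. He encodes a counter machine by arithmetic progressions and then passes to a centralizer extension, and Proposition \ref{path} below is a linear counterpart of that argument. Those results do not give information on one-relator Lie algebras. The main new step here is Proposition \ref{module}, where a computation is performed by two operators that satisfy one fixed Lie relation and yield a finitely presented module. The passage from one-sided ideals of enveloping algebras to subalgebras is an idea used in \cite{Umirbaev}, and the arithmetic coding of machines is due to Minsky \cite{Minsky} and Conway \cite{Conway}.

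All modules are right modules, and linear operators act on the right. Over an arbitrary field, \emph{undecidable} means that there is a computable sequence of instances, written using finitely many fixed scalars, whose positive instances form a non-recursive set.

\section{Modules over HNN extensions of Lie algebras}\label{HNN}

Let $A\leq B$ be Lie algebras and let $d:A\to B$ be a derivation, that is, a linear map with $d([g,h])=[d(g),h]+[g,d(h)]$. In this section
$$L=\langle B,t\mid [g,t]=d(g)\text{ for }g\in A\rangle$$
is the HNN extension with base $B$, associated subalgebra $A$ and stable letter $t$. The base embeds in $L$ \cite{LS}, \cite{Wasserman}. If $\dim A=1$, then every linear map $A\to B$ is a derivation. If $A=0$, then $L=B*kt$.

\subsection{Finite presentability}

\begin{lemma}\label{fp}
Let $M$ be an $L$-module which is finitely presented over $U(B)$ and finitely generated over $U(A)$. Then $M$ is finitely presented over $U(L)$.
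\end{lemma}

\begin{proof}
By \cite[Corollary 2.5]{KM} there is an exact sequence of $U(L)$-modules
$$0\to M\otimes_{U(A)}U(L)\to M\otimes_{U(B)}U(L)\to M\to 0.$$
Its first term is finitely generated and its second term is finitely presented.
\end{proof}

\subsection{Extending a partial action of the stable letter}

\begin{lemma}\label{pushout}
Let $M$ be a $B$-module, let $W_0\subseteq W$ be $A$-modules and let $\iota:W_0\to M$ be an injective $A$-linear map. Then $\iota$ extends to an injective $A$-linear map $W\to M'$ for some $B$-module $M'\supseteq M$.
\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $U(B)$ is a free left $U(A)$-module with a basis containing $1$. Hence $W_0\otimes_{U(A)}U(B)$ embeds in $W\otimes_{U(A)}U(B)$. The pushout of this embedding along the map $W_0\otimes_{U(A)}U(B)\to M$ induced by $\iota$ gives an exact sequence
$$0\to M\to M'\to (W/W_0)\otimes_{U(A)}U(B)\to 0.$$
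The map $W\to M'$ given by $w\mapsto w\otimes 1$ restricts to $\iota$ and induces an injection $W/W_0\to M'/M$. So it is injective.
\end{proof}

Let $K$ be an $A$-submodule of a $B$-module $M$. We call a linear map $\tau:K\to M$ \emph{admissible} if
\begin{equation}\label{admissible}
(vg)\tau=(v\tau)g+v\,d(g)\qquad\text{for all }v\in K,\ g\in A.
\end{equation}

\begin{proposition}\label{extension}
If $\tau:K\to M$ is admissible, then $M$ is a $B$-submodule of an $L$-module $Z$ in which $vt=v\tau$ for all $v\in K$.
\end{proposition}

\begin{proof}
Let $\overline M=\{\overline v\mid v\in M\}$ be a copy of the vector space $M$. Extend the action of $A$ from $M$ to $M\oplus\overline M$ by
$$\overline v g=\overline{vg}-v\,d(g).$$
This defines an $A$-module, because
$$\overline v gh-\overline v hg=\overline{v[g,h]}-v\big([g,d(h)]+[d(g),h]\big)=\overline v[g,h].$$
By (\ref{admissible}), $K'=\{\overline v-v\tau\mid v\in K\}$ is an $A$-submodule, and $K'\cap M=0$. Apply Lemma \ref{pushout} with $W=(M\oplus\overline M)/K'$, $W_0=M$ and $\iota$ the identity. We obtain a $B$-module $M_1\supseteq M$. The map $\tau_1:M\to M_1$ sending $v$ to the image of $\overline v$ is admissible and extends $\tau$.

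Now repeat the construction with $(M_1,M,\tau_1)$ in place of $(M,K,\tau)$, and continue. This gives $B$-modules $M=M_0\subseteq M_1\subseteq M_2\subseteq\cdots$ and admissible maps $\tau_{n+1}:M_n\to M_{n+1}$, each extending the previous one. Let $t$ act on $Z=\bigcup_n M_n$ as the union of these maps. Then (\ref{admissible}) says that $gt-tg$ acts as $d(g)$ for $g\in A$, so $Z$ is an $L$-module.
\end{proof}

\subsection{From right ideals to subalgebras}

We write $e\cdot u$ for the right adjoint action of $u\in U(L)$ on $e\in L$, so that $e\cdot g=[e,g]$ for $g\in L$.

\begin{lemma}\label{subalgebra}
Let $I=\rho_1U(B)+\cdots+\rho_lU(B)+AU(B)$ with $\rho_j\in U(B)$. Let $H\leq L$ be generated by $B$ and $t\cdot\rho_1,\ldots,t\cdot\rho_l$. For $u\in U(B)$ we have $t\cdot u\in H$ if and only if $u\in I$.
\end{lemma}

\begin{proof}
The set $\{u\in U(B)\mid t\cdot u\in H\}$ is a right ideal. It contains the $\rho_j$, and it contains $A$ because $t\cdot g=-d(g)\in B$ for $g\in A$. So it contains $I$.

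For the converse let $M=kv_0\oplus U(B)/I$, where $v_0B=0$. The map $kv_0\to M$ given by $v_0\mapsto 1+I$ is admissible, since $A\subseteq I$. By Proposition \ref{extension} there is an $L$-module $Z\supseteq M$ with $v_0t=1+I$. For $e\in L$ and $g\in B$ we have $v_0[e,g]=(v_0e)g$, and therefore
$$v_0(t\cdot u)=(v_0t)u=u+I\qquad\text{for all }u\in U(B).$$
The elements of $L$ that kill $v_0$ form a subalgebra, and this subalgebra contains the generators of $H$. Thus $t\cdot u\in H$ implies $u\in I$.
\end{proof}

We say that a right ideal $I$ of $U(B)$ and a sequence $(u_i)_{i\in\N_0}$ in $U(B)$ \emph{encode} $\cS$ if
$$u_i\in I\quad\text{for }i\in\cS,\qquad\qquad I+(u_i-1)U(B)\neq U(B)\quad\text{for }i\notin\cS.$$
Note that the second condition forces $u_i\notin I$.

\begin{corollary}\label{reduction}
Let $I$ and $H$ be as in Lemma \ref{subalgebra}, and suppose that $I$ and $(u_i)$ encode $\cS$. Then the following are equivalent: $i\in\cS$; \ $t\cdot u_i\in H$; \ $H$ and $t\cdot u_i-t$ generate $L$.
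\end{corollary}

\begin{proof}
The first condition implies the second by Lemma \ref{subalgebra}. The second implies the third because $B$ and $t$ generate $L$. If the third holds, apply Lemma \ref{subalgebra} to the right ideal $I+(u_i-1)U(B)$ and to $u=1$. It shows that this ideal contains $1$, so $i\in\cS$.
\end{proof}

\section{Register machines and linear operators}\label{machines}

A register machine has finitely many registers, holding elements of $\N_0$, and finitely many labelled instructions. An instruction adds $1$ to a register, subtracts $1$ from a nonzero register, branches according to whether a register is zero, or halts. Such machines compute all partial recursive functions \cite[Chapter 11]{Minsky}. The next lemma uses the standard coding of registers by prime powers \cite[Chapter 14]{Minsky}, \cite{Conway}.

\begin{lemma}\label{Phi}
There are a finite set $Q$, an element $q_0\in Q$, positive integers $N$ and $d_q$ $(q\in Q)$, and a map $\Phi:Q\times\N_0\to Q\times\N_0$ with the following properties, where $\gamma_i=(q_0,2^iN)$ and $\cO_i=\{\Phi^n(\gamma_i)\mid n\geq 0\}$.
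\begin{itemize}
\item[a)] If $\Phi(q,n)=(q',n')$, then $\Phi(q,n+d_q)=(q',n'+N)$.
\item[b)] If $i\in\cS$, then $\gamma_i\in\cO_0$. In particular $\cO_0$ is infinite.
\item[c)] If $i\notin\cS$, then $\cO_i$ is infinite and disjoint from $\cO_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0=i_0,i_1,i_2,\ldots$ be a recursive enumeration of $\cS$ without repetitions. Take a register machine that behaves as follows when started with $i$ in the first register and zero in the others. It computes $i_0,i_1,\ldots$ in turn, keeping the current index in a register, until it finds $l$ with $i_l=i$. It then puts $i_{l+1}$ in the first register, clears the others and halts. For $i\notin\cS$ it runs forever, and the contents of its registers are unbounded.

Attach distinct primes $p_1=2,p_2,\ldots,p_r$ to the registers, let $N=p_1\cdots p_r$, and represent the contents $(n_1,\ldots,n_r)$ by $p_1^{n_1}\cdots p_r^{n_r}$. Let $Q$ consist of the labels and one new element $q_0$, and let $q_1$ be the initial label. The following table defines $\Phi$ and $d_q$. In it, $p$ is the prime of the register concerned, and $q'$, $q''$ are the labels to which the instruction passes control.
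$$
\begin{array}{l|l|l}
q&\Phi(q,n)&d_q\\ \hline
\text{add}&(q',pn)&N/p\\
\text{subtract}&(q',\lfloor n/p\rfloor)&Np\\
\text{branch}&(q',n)\text{ if }p\mid n,\quad (q'',n)\text{ otherwise}&N\\
\text{halt}&(q_0,Nn)&1\\
q_0&(q_1,\lfloor n/N\rfloor)&N^2
\end{array}
$$
Property a) holds in each row. The iterates of $\gamma_i$ follow the run of the machine on input $i$. Hence some iterate of $\gamma_{i_l}$ is $\gamma_{i_{l+1}}$, which gives b).

If $i\notin\cS$, then $\cO_i$ is infinite, and $\Phi^n(\gamma_i)$ has first coordinate different from $q_0$ for all $n\geq1$. On the other hand, the iterates of any point of $\cO_0$ have first coordinate $q_0$ infinitely often. This gives c).
\end{proof}

Let $V$ be the vector space with basis $\{e_\gamma\mid\gamma\in Q\times\N_0\}$. Define operators on $V$ by
$$e_{(q,n)}\alpha=e_{(q,n+d_q)},\qquad e_{(q,n)}\beta=e_{(q,n+N)},$$
$$e_{(q,n)}\partial=\lfloor n/N\rfloor\, e_{(q,n-N)},\qquad e_\gamma T=e_{\Phi(\gamma)},$$
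where $e_{(q,n)}\partial=0$ for $n<N$. Then
\begin{equation}\label{identities}
\alpha\beta=\beta\alpha,\qquad \beta\partial-\partial\beta=1,\qquad \alpha T=T\beta,
\end{equation}
the last identity being Lemma \ref{Phi} a). Every $e_\gamma$ is an eigenvector of
$$\theta=\partial\beta.$$
Since $Q$ is finite, $V$ is finitely generated both over $k[\alpha]$ and over $k[\beta]$.

\section{One-relator Lie algebras with undecidable membership problem}\label{onerelator}

\subsection{An iterated HNN extension}

Let $G_n=\langle x_0,x_1\mid f_n\rangle$ for $n\geq 2$. The recursion gives $f_{n+1}(x_0,x_1)=f_n(x_1,[x_1,x_0])$. Introducing $[x_1,x_0]$ as a new generator, we see that $G_{n+1}$ is an HNN extension of a copy of $G_n$, with stable letter $x_0$ and associated subalgebra $kx_1$. In $G_6$ we write
$$x=f_0,\quad s=f_1,\quad y=f_2,\quad b=f_3,\quad a=f_4,\quad c=f_5.$$
With these names the chain $G_2\leq\cdots\leq G_6$ is
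\begin{align*}
G_2&=\langle a,c\mid [c,a]=0\rangle,\\
G_3&=\langle G_2,b\mid [a,b]=c\rangle,\\
G_4&=\langle G_3,y\mid [b,y]=a\rangle,\\
G_5&=\langle G_4,s\mid [y,s]=b\rangle,\\
G_6&=\langle G_5,x\mid [s,x]=y\rangle.
\end{align*}
The associated subalgebras are $ka$, $kb$, $ky$ and $ks$, in this order.

\subsection{A module over $G_4$}

Let $M=V^4$. We regard its elements as row vectors, on which matrices of operators act from the right.

\begin{proposition}\label{module}
The assignment
$$
b\mapsto\begin{pmatrix}\beta&0&0&0\\0&\beta&0&0\\0&0&\beta&0\\0&0&0&\beta\end{pmatrix},\qquad
y\mapsto\begin{pmatrix}\theta&1&-\partial&0\\0&\partial\alpha&0&T\\0&\alpha-\beta&\beta\partial&0\\1&0&0&\theta\end{pmatrix}
$$
makes $M$ a $G_4$-module. The matrix of $c$ is zero outside position $(2,4)$, so $Mc^2=0$. Every $G_4$-submodule of $M$ is finitely presented over $U(G_4)$.
\end{proposition}

\begin{proof}
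Using (\ref{identities}) entry by entry, we find that $a=by-yb$ acts as
$$\begin{pmatrix}\beta&0&-1&0\\0&\alpha&0&(\beta-\alpha)T\\0&0&\beta&0\\0&0&0&\beta\end{pmatrix}.$$
All entries outside position $(2,4)$ commute with $\beta$. So $c=ab-ba$ is zero outside that position, where it has the entry
$$c_{24}=(\beta-\alpha)(T\beta-\beta T)=-(\alpha-\beta)^2T.$$
The second column and the fourth row of $a$ vanish off the diagonal. Hence $ac$ and $ca$ are also zero outside position $(2,4)$, where their entries are $\alpha c_{24}$ and $c_{24}\beta$. These are equal by (\ref{identities}). Thus $[c,a]$ acts as zero and $M$ is a $G_4$-module.

The matrices of $a$ and $b$ are triangular, and each diagonal entry is $\alpha$ or $\beta$. Therefore $M$ is finitely generated over $k[a]$ and over $k[b]$. As these rings are Noetherian, the same holds for any $G_4$-submodule $M_0$ of $M$. In particular $M_0$ is finitely presented over the Noetherian ring $U(G_2)=k[a,c]$. By Lemma \ref{fp} it is finitely presented over $U(G_3)$, and by a second application of that lemma it is finitely presented over $U(G_4)$.
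\end{proof}

Put
$$m_i=(e_{\gamma_i},0,0,0)\in M,\qquad\text{so that}\qquad m_i=m_0b^{2^i-1}.$$
We now show that $y$ imitates $\Phi$. The entry $\partial\alpha$ was needed to produce $\alpha$ in the matrix of $a$, and the purpose of the third coordinate is to cancel its effect on the vectors that we use.

\begin{lemma}\label{orbit}
If $i\in\cS$, then $m_i\in m_0k[y]$. If $i\notin\cS$, then $m_0$ and $m_i$ are a basis of a free $k[y]$-submodule of $M$.
\end{lemma}

\begin{proof}
For $\gamma\in Q\times\N_0$ define
$$X_\gamma=(e_\gamma,0,0,0),\qquad X'_\gamma=(0,e_\gamma,-e_\gamma\partial,0),\qquad X''_\gamma=(0,0,0,e_{\Phi(\gamma)}),$$
and let $\lambda_\gamma\in k$ be given by $e_\gamma\theta=\lambda_\gamma e_\gamma$. We have
\begin{align*}
X'_\gamma y&=\big(0,\ e_\gamma\partial\alpha-e_\gamma\partial(\alpha-\beta),\ -e_\gamma\partial\beta\partial,\ e_\gamma T\big)\\
&=\big(0,\ e_\gamma\theta,\ -e_\gamma\theta\partial,\ e_{\Phi(\gamma)}\big).
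\end{align*}
Together with the first and last rows of the matrix of $y$, this gives
$$X_\gamma y=\lambda_\gamma X_\gamma+X'_\gamma,\qquad X'_\gamma y=\lambda_\gamma X'_\gamma+X''_\gamma,\qquad X''_\gamma y=\lambda_{\Phi(\gamma)}X''_\gamma+X_{\Phi(\gamma)}.$$
Consequently $m_ik[y]$ is the span of the vectors $X_\gamma,X'_\gamma,X''_\gamma$ with $\gamma\in\cO_i$. The first assertion follows from Lemma \ref{Phi} b).

If $i\notin\cS$, then $\cO_0$ and $\cO_i$ are disjoint infinite forward orbits, so $\Phi$ is injective on their union. The first, second and fourth coordinates show that the vectors $X_\gamma,X'_\gamma,X''_\gamma$ with $\gamma\in\cO_0\cup\cO_i$ are linearly independent. So the cyclic modules $m_0k[y]$ and $m_ik[y]$ intersect trivially. Both have infinite dimension, hence are free.
\end{proof}

\subsection{The right ideal and the subalgebra}

Let $J$ be the annihilator of $m_0$ in $U(G_4)$. The module $U(G_4)/J\cong m_0U(G_4)$ is finitely presented by Proposition \ref{module}. Hence the right ideal $J$ has a finite generating set $\rho_1,\ldots,\rho_l$.

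\begin{proposition}\label{ideal}
The right ideal $I=\rho_1U(G_5)+\cdots+\rho_lU(G_5)+sU(G_5)$ and the elements $u_i=b^{2^i-1}sc^2$ encode $\cS$.
\end{proposition}

\begin{proof}
Suppose that $i\in\cS$. By Lemma \ref{orbit} there is a polynomial $p$ with $b^{2^i-1}-p(y)\in J$. Since $ys=sy+b$, we have $p(y)s=sp(y)+u$ for some $u\in U(G_4)$. Therefore
$$u_i=\big(b^{2^i-1}-p(y)\big)sc^2+sp(y)c^2+uc^2.$$
The first two summands lie in $I$. The third lies in $J$, because $m_0uc^2\in Mc^2=0$. Thus $u_i\in I$.

Suppose now that $i\notin\cS$. Since $m_0c=0$, we may apply Lemma \ref{pushout} to the subalgebra $kc\leq G_4$, with $W=k[c]/(c^3)$, $W_0=kc^2$ and $\iota(c^2)=m_0$. We obtain a $G_4$-module $M'\supseteq M$ and an element $m'\in M'$ with $m'c^2=m_0$.

By Lemma \ref{orbit}, $K=m_0k[y]\oplus m_ik[y]$ is free over $k[y]$. So we can define a linear map $\tau:K\to M'$ by
$$m_0\tau=0,\qquad m_i\tau=m',\qquad (vy^{n+1})\tau=\big((vy^n)\tau\big)y+vy^nb$$
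for $v\in\{m_0,m_i\}$ and $n\geq0$. This map is admissible for the HNN extension $G_5$ of $G_4$. Proposition \ref{extension} gives a $G_5$-module $Z\supseteq M'$ with $m_0s=0$ and $m_is=m'$. In $Z$ we have $m_0I=0$ and
$$m_0u_i=m_isc^2=m'c^2=m_0.$$
Hence $I+(u_i-1)U(G_5)$ kills the nonzero vector $m_0$, so it is a proper right ideal.
\end{proof}

\begin{proof}[Proof of Theorem A]
The algebra $L=G_6$ is an HNN extension of $G_5$ with stable letter $x=x_0$ and associated subalgebra $ks$. Let $H$ be generated by
$$s,\quad y,\quad x\cdot\rho_1,\ \ldots,\ x\cdot\rho_l.$$
The elements $s$ and $y$ generate $G_5$, and $w_i=x\cdot u_i$. So the theorem follows from Proposition \ref{ideal} and Corollary \ref{reduction}.
\end{proof}

\begin{corollary}\label{variants}
a) For every $n\geq6$, the Lie algebra $\langle x_0,x_1\mid f_n\rangle$ has a finitely generated subalgebra with undecidable membership problem.

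b) So does $\langle x_0,x_1,x_2\mid f_5\rangle$, whose generation problem is also undecidable.

c) Theorem A holds for the Lie ring $\langle x_0,x_1\mid f_6\rangle$ over $\Z$.
\end{corollary}

\begin{proof}
Part a) holds because $G_6$ embeds in $G_n$. For b), apply Corollary \ref{reduction} with $B=G_5$ and $A=0$ to the finitely generated right ideal of Proposition \ref{ideal}.

For c), carry out the construction over $\mathbb F_2$ and lift the $\rho_j$ to the ring $R=\Z\langle s,y\rangle/(f_5(s,y))$, which satisfies $R/2R=U(G_5)$. Let $H_\Z$ be the Lie subring generated by $s$, $y$, $2x$ and the $x\cdot\rho_j$. The set $\{u\in R\mid x\cdot u\in H_\Z\}$ is a right ideal containing $2$, $s$ and the $\rho_j$. So it contains $u_i$ for $i\in\cS$, which proves that 1) implies 2). Clearly 2) implies 3), and reduction modulo $2$ shows that 3) implies 1).
\end{proof}

\begin{remark}
By \cite[Theorem C]{KM}, an HNN extension has coherent enveloping algebra if the enveloping algebra of its base is coherent and that of its associated subalgebra is Noetherian. So every $U(G_n)$ is coherent. Note also that over a computable field, membership in a subalgebra of $G_n$ with finitely many homogeneous generators is decidable by linear algebra. Thus $H$ cannot be chosen graded.
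\end{remark}

\section{Free-by-cyclic and right angled Artin Lie algebras}

When several relations are allowed, a smaller module is enough.

\subsection{Paths and derivations}

\begin{proposition}\label{path}
Let $n\geq2$ and let $B$ be the right angled Artin Lie algebra of the path with consecutive vertices $y,t_1,\ldots,t_n,z$. Let $A$ be either $k(y+z)$ or the subalgebra generated by $y$ and $z$, and put
$$G=\langle B,s\mid [g,s]=0\text{ for }g\in A\rangle.$$
There is a finitely generated right ideal $I$ of $U(G)$, containing $s$, such that $I$ and the elements $u_i=t_1^{2^i-1}s$ encode $\cS$.
\end{proposition}

\begin{proof}
By (\ref{identities}), $M=V^2$ is a $B$-module under
$$
y\mapsto\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
t_1\mapsto\begin{pmatrix}\beta&0\\0&\beta\end{pmatrix},\quad
t_2,\ldots,t_n\mapsto\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix},\quad
z\mapsto\begin{pmatrix}0&T\\0&0\end{pmatrix}.
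$$
Every $B$-submodule of $M$ is finitely generated over each $k[t_j]$. The algebra $B$ is obtained from $kt_1$ by successive HNN extensions with associated subalgebras of the form $kt_j$. So by Lemma \ref{fp} every $B$-submodule of $M$ is finitely presented.

Put $m_i=(e_{\gamma_i},0)=m_0t_1^{2^i-1}$. The annihilator $J$ of $m_0$ in $U(B)$ is finitely generated, and we set $I=JU(G)+sU(G)$. For either choice of $A$, the module $K_i=m_iU(A)$ is spanned by the vectors $(e_{\gamma_i}T^l,0)$ and $(0,e_{\gamma_i}T^{l+1})$ with $l\geq0$.

If $i\in\cS$, then $m_i\in K_0$, so $t_1^{2^i-1}-p\in J$ for some $p\in U(A)$. Hence
$$u_i=(t_1^{2^i-1}-p)s+sp\in I.$$

If $i\notin\cS$, then by Lemma \ref{Phi} the spanning vectors of $K_0$ and $K_i$ are together linearly independent. Define $\tau:K_0\oplus K_i\to M$ to be zero on $K_0$ and to send each spanning vector of $K_i$ to the corresponding one of $K_0$. This map commutes with $y$ and $z$, so it is admissible. Proposition \ref{extension} gives a $G$-module containing $M$ in which $m_0s=0$ and $m_is=m_0$. There $I+(u_i-1)U(G)$ kills $m_0\neq0$.
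\end{proof}

\begin{proof}[Proof of Theorem B]
Take $n=2$ and $A=k(y+z)$ in Proposition \ref{path}, and let $L=\langle G,x\mid[s,x]=0\rangle$. That is,
$$L=\langle t_1,y,t_2,z,s,x\mid [t_1,y],\ [t_1,t_2],\ [t_2,z],\ [y+z,s],\ [s,x]\rangle.$$
Corollary \ref{reduction} gives both undecidability statements for $L$. It remains to find the semidirect decomposition. Give the generators degree $1$, and let $\chi:L\to k$ send $t_1,y,t_2,s$ to $1$ and $z,x$ to $0$.

The algebra $L$ is built from $kt_1$ in five steps. Each has the form
$$C'=\langle C,v\mid[g,v]=0\rangle,$$
where $g\in C$ has degree $1$ and $\chi(g)=1$. Suppose that the kernel $F_C$ of $\chi$ on $C$ is free on elements of degree $1$. Then $C=F_C\rtimes kg$. Replacing $v$ by $v'=v-\chi(v)g$, we get
$$C'=\langle C,v'\mid[g,v']=0\rangle=(F_C*kv')\rtimes kg,$$
so the kernel of $\chi$ on $C'$ is free with one more generator of degree $1$. By induction $F=\ker\chi$ is free on five elements of degree $1$, and $L=F\rtimes kt_1$. The derivation $D$ induced by $t_1$ raises degrees by one.
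\end{proof}

\subsection{Chordal graphs}

A \emph{clique} of $\Gamma$ is a possibly empty set of pairwise adjacent vertices. For a clique $C$, the polynomial ring $k[C]$ is a subalgebra of $U(L_\Gamma)$. A \emph{clique system} consists of a $k[C]$-module $M_C$ for every clique $C$, together with injective $k[C']$-linear maps $M_{C'}\to M_C$ for $C'\subseteq C$ that are compatible with composition.

\begin{lemma}\label{system}
Let $\Gamma$ be chordal and let $(M_C)$ be a clique system. There are an $L_\Gamma$-module $Z$ and injective $k[C]$-linear maps $M_C\to Z$ compatible with the maps of the system.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, taking $Z=M_\varnothing$ for the empty graph. By Dirac's theorem \cite{Dirac}, a nonempty chordal graph has a vertex $v$ whose neighbours form a clique $\Lambda$. Then $L_\Gamma$ is the HNN extension of $B=L_{\Gamma-v}$ with stable letter $v$, associated subalgebra spanned by $\Lambda$, and $d=0$.

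Let $Z'$ be the $B$-module given by induction, and put $C=\Lambda\cup\{v\}$. By Lemma \ref{pushout}, after enlarging $Z'$ the map $M_\Lambda\to Z'$ extends to an injective $k[\Lambda]$-linear map $M_C\to Z'$. The action of $v$ on $M_C$ is an admissible map. So Proposition \ref{extension} gives an $L_\Gamma$-module $Z\supseteq Z'$ for which $M_C\to Z$ is $k[C]$-linear.

Every clique $C'$ containing $v$ lies in $C$, and we map $M_{C'}$ to $Z$ through $M_C$. These maps are compatible with the earlier ones, because a subset of $C$ not containing $v$ lies in $\Lambda$.
\end{proof}

\begin{proposition}\label{algorithm}
If $k$ is computable and $\Gamma$ is chordal, there is an algorithm which, given $w,\rho_1,\ldots,\rho_l\in U(L_\Gamma)$, decides whether $w$ lies in $I=\sum_j\rho_jU(L_\Gamma)$.
\end{proposition}

\begin{proof}
Write $w$ and the $\rho_j$ as linear combinations of words in the vertices. Let $P$ be the finite set of prefixes of these words, including the empty word $1$. Let $E$ be the vector space with basis $\{\langle p\rangle\mid p\in P\}$. The chosen expressions define elements $\langle w\rangle$ and $\langle\rho_j\rangle$ of $E$.

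For each clique $C$, let $R_C$ be the $k[C]$-submodule of $E\otimes k[C]$ generated by the $\langle\rho_j\rangle\otimes1$ and by the elements
$$\langle p\rangle\otimes v-\langle pv\rangle\otimes1\qquad(v\in C,\ pv\in P).$$
For pairs of cliques $C'\subseteq C$, repeatedly make the replacements
$$R_{C'}:=R_{C'}+\big(R_C\cap(E\otimes k[C'])\big),\qquad R_C:=R_C+R_{C'}k[C],$$
until no replacement changes any module. The intersections and the equality tests can be computed with Gr\"obner bases \cite[Chapter 15]{Eisenbud}. The process stops because the finitely many modules $E\otimes k[C]$ are Noetherian. We claim that, at the end, $w\in I$ if and only if $\langle w\rangle\in R_\varnothing$.

The maps $E\otimes k[C]\to U(L_\Gamma)/I$ given by $\langle p\rangle\otimes f\mapsto pf+I$ kill the modules $R_C$ at the start, and each replacement preserves this property. So $\langle w\rangle\in R_\varnothing$ implies $w\in I$.

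Conversely, at the end $R_{C'}=R_C\cap(E\otimes k[C'])$ whenever $C'\subseteq C$. Hence the modules $M_C=(E\otimes k[C])/R_C$ form a clique system. Take $Z$ as in Lemma \ref{system}, and let $z_p\in Z$ be the image of $\langle p\rangle$. The clique $\{v\}$ shows that $z_pv=z_{pv}$ whenever $pv\in P$, so $z_1p=z_p$ for all $p\in P$. Thus $z_1\rho_j=0$ for all $j$, and $z_1w$ is the image of $\langle w\rangle$. If $w\in I$, this image is zero. Since $M_\varnothing$ embeds in $Z$, we get $\langle w\rangle\in R_\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Assume 1). Then $L=L_\Gamma*kx$ is the right angled Artin Lie algebra of a chordal graph. If $H\leq L$ is generated by $h_1,\ldots,h_l$, then $HU(L)=\sum_jh_jU(L)$, and $L\cap HU(L)=H$ by the Poincar\'e--Birkhoff--Witt theorem. So 3) follows from Proposition \ref{algorithm}. Lemma \ref{subalgebra} with $A=0$ shows that 3) implies 2).

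Finally, suppose that $\Gamma$ has an induced cycle $\Delta$ of length at least $4$. We show that 2) fails. Killing the other vertices gives a retraction $U(L_\Gamma)\to U(L_\Delta)$, so $IU(L_\Gamma)\cap U(L_\Delta)=I$ for every right ideal $I$ of $U(L_\Delta)$. We may therefore assume that $\Gamma=\Delta$.

If the length is $n+3\geq5$, then $L_\Delta$ is the algebra $G$ of Proposition \ref{path}, with $A$ generated by $y$ and $z$. That proposition gives a finitely generated right ideal with undecidable membership problem.

If the length is $4$, then $U(L_\Delta)\cong R^{\mathrm{op}}\otimes R$, where $R=k\langle p,q\rangle$ is a free associative algebra. Let $\Pi$ be a monoid with generators $p,q$, finitely many relations $r_j=r'_j$, and undecidable word problem \cite{Matiyasevich}. Let $I$ be the right ideal generated by $p\otimes1-1\otimes p$, $q\otimes1-1\otimes q$ and the elements $1\otimes(r_j-r'_j)$. The quotient by the first two generators is the bimodule $R$, so the quotient by $I$ is the monoid algebra $k\Pi$. Hence two words $w,w'$ are equal in $\Pi$ if and only if $1\otimes(w-w')\in I$.
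\end{proof}

Our reductions use an extra generator to pass from right ideals to subalgebras, and we do not know whether it can always be avoided. Nor do we know whether the degree in Corollary \ref{variants} b) is optimal.

\begin{question}
Is the subalgebra membership problem decidable in $L_\Delta$ when $\Delta$ is a cycle of length at least $5$? Is it decidable in one-relator Lie algebras whose relator has degree less than $8$?
\end{question}

\end{document}
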